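\documentclass[12pt]{amsart}
\usepackage{amsthm,amstext,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\pk}{\mathsf p}
\newcommand{\I}{\mathbb I}
\newcommand{\Os}{\mathcal O_*}
\newcommand{\DV}{\mathtt{DV}}
\DeclareMathOperator{\Var}{Var}

\title[Sharp survival asymptotics for BRWs]{Sharp survival asymptotics for branching random walks in IID environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching random walk on $\Z^d$ whose branching is switched off at obstacles, placed independently with density $p=1-q$. Engl\"ander and Peres showed that the quenched probability of the event $S_n$ of survival up to time $n$ is asymptotic to $2/(qn)$ for critical binary branching, and found the leading order of its logarithm for subcritical branching. We sharpen both results, in every dimension.

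{\bf (i) Critical case:} We determine the second-order term, quenched and annealed. For $d\le3$ the quenched correction is asymptotically Gaussian on the scale $n^{-1-d/4}$ and obeys a law of the iterated logarithm. For $d\ge4$ it is deterministic, on the scale $n^{-2}\log n$. In dimension one, the annealed probability is
\[
\frac{2}{qn}+\frac{16(5-2\sqrt2)}{3\sqrt{2\pi}}\,\frac{p}{q^2}\,n^{-3/2}+\mathcal O(n^{-7/4}),
\]
which proves a conjecture of Engl\"ander and Sieben. These results extend to IID critical offspring laws with bounded fourth moments.

{\bf (ii) Subcritical case:} Almost surely, the quenched survival probability is asymptotically equal to the expected population size. Hence, given survival, exactly one particle is alive with probability tending to one.
\end{abstract}

\section{Introduction}

\subsection{Model}
An environment $\omega$ assigns an offspring law $\mathcal L_x$ to every $x\in\Z^d$. These laws are IID under $\PP$. The branching random walk $Z$ starts from one particle at the origin. In each unit of time every particle makes a simple random walk step and, on arriving at $x$, is replaced by a random number of particles with law $\mathcal L_x$. We write $P^\omega$ for the quenched law, $\mathbf P=\E P^\omega$ for the annealed law, and $S_n=\{|Z_n|\ge1\}$.

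The main example is the \emph{obstacle model} of \cite{ES,EP}. Each site belongs to the obstacle set $K$ with probability $p\in(0,1)$, and $q=1-p$. On $K$ one has $\mathcal L_x=\delta_1$, and at the remaining, \emph{vacant}, sites $\mathcal L_x$ is a fixed law $\mathcal L$. We call the model \emph{binary} if $\mathcal L=\frac12(\delta_0+\delta_2)$.

\begin{assumption}[Critical case]\label{ass.c}
Every $\mathcal L_x$ has mean one, $\sum_kk^4\mathcal L_x(k)$ is bounded by a deterministic constant, and $\PP(\mathcal L_0\ne\delta_1)>0$.
\end{assumption}

\begin{assumption}[Subcritical case]\label{ass.s}
The environment is that of the obstacle model, $\mathcal L$ has mean $\mu\in(0,1)$, and $\sum_{k\ge1}\mathcal L(k)k\log k<\infty$.
\end{assumption}

Let $X$ be a simple random walk, with law $\mathcal Q_x$ and expectation $\mathcal E_x$ when started at $x$. In the critical case put
\[
a(x)=\sum_k\binom k2\mathcal L_x(k),\qquad b(x)=a(x)^2-\sum_k\binom k3\mathcal L_x(k),
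\]
\[
A=\E a(0),\quad B=\E b(0),\quad s^2=\Var a(0),\quad h_n(x)=\mathcal E_x\sum_{j=1}^n\big(a(X_j)-A\big).
\]
In the binary model $A=q/2$, $B=q/4$ and $s^2=pq/4$. In the subcritical case put
\[
T_n=\sum_{j=1}^n\I_{\{X_j\in K^c\}},\qquad \DV^\mu(n)=\mathcal E_0\,\mu^{T_n}=E^\omega|Z_n|.
\]

\subsection{Quenched and annealed survival; main results}
Define positive constants $\kappa_d$ by
\[
\kappa_1^2=\frac{8(\sqrt2-1)}{3\sqrt{2\pi}},\qquad \kappa_2^2=\frac{2\log2}{\pi},\qquad \kappa_3^2=4(2-\sqrt2)\Big(\frac3{2\pi}\Big)^{3/2}.
\]
For $d\ge3$ let $G_d=\sum_{j\ge0}\mathcal Q_0(X_j=0)$. Let $G_2=(\gamma_E+\log4)/\pi$, where $\gamma_E$ is Euler's constant. For $d\ge2$ set
\[
\beta_d=\frac{B-s^2(2G_d-1)}{A}.
\]

\begin{thm}[Quenched survival probability]\label{thm.q}\

{\bf (i) Critical case:} Let Assumption \ref{ass.c} hold.

{\rm(a)} If $d\le3$, then $\PP$-a.s., for either choice of sign,
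\[
\limsup_{n\to\infty}\ \pm\frac{n^{1+d/4}}{\sqrt{2\log\log n}}\Big(P^\omega(S_n)-\frac1{An}\Big)=\frac{s\kappa_d}{A^2}.
\]
Moreover, $n^{1+d/4}\big(P^\omega(S_n)-\frac1{An}\big)$ converges in law to $N(0,s^2\kappa_d^2/A^4)$.

{\rm(b)} If $d\ge4$, then $\PP$-a.s.
\[
P^\omega(S_n)=\frac1{An}-\big(\beta_d+o(1)\big)\frac{\log n}{A^2n^2}.
\]

{\rm(c)} If $d\ge3$, there is a deterministic constant $\gamma$ such that $\PP$-a.s.
\[
\frac1{P^\omega(S_n)}=An+h_n(0)+\beta_d\log n+\gamma+o(1).
\]
For $d=4$, $h_n(0)/\sqrt{\log n}$ converges in law to $N(0,4s^2/\pi^2)$. For $d\ge5$, $h_n(0)$ converges a.s.

{\bf (ii) Subcritical case:} Let Assumption \ref{ass.s} hold and $d\ge1$. Then $\PP$-a.s.
\[
P^\omega(S_n)\sim\DV^\mu(n)\qquad\text{and}\qquad P^\omega(|Z_n|=1\mid S_n)\to1.
\]
\end{thm}

\begin{thm}[Annealed survival probability]\label{thm.a}
Under Assumption \ref{ass.c},
\[
\frac1{\mathbf P(S_n)}=An+
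\begin{cases}
-\dfrac{8(5-2\sqrt2)}{3\sqrt{2\pi}}\dfrac{s^2}{A}\sqrt n+\mathcal O(n^{1/4}),&d=1,\\[3mm]
-\dfrac{s^2}{\pi A}\log^2n+\beta_2\log n+\gamma+o(1),&d=2,\\[3mm]
\beta_d\log n+\gamma+o(1),&d\ge3.
\end{cases}
\]
Here $\gamma$ is a constant, which for $d\ge3$ is the one in Theorem \ref{thm.q}.
\end{thm}

In the binary model this gives
\begin{equation}\label{binary}
\mathbf P(S_n)-\frac2{qn}=\frac1{q^2}\times
\begin{cases}
\frac{16(5-2\sqrt2)}{3\sqrt{2\pi}}\,p\,n^{-3/2}+\mathcal O(n^{-7/4}),&d=1,\\[1mm]
\frac{2p}{\pi}\,n^{-2}\log^2n+\mathcal O(n^{-2}\log n),&d=2,\\[1mm]
2\big(p(2G_d-1)-1\big)\,n^{-2}\log n+\mathcal O(n^{-2}),&d\ge3.
\end{cases}
\end{equation}
Thus for $d\ge3$ the correction changes sign at $p=1/(2G_d-1)$, which is about $0.492$ when $d=3$.

The fourth moment bound is automatic in the binary model, and we do not claim that it is optimal in general. For the first-order term it can be dropped entirely.

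\begin{cor}\label{cor}
Let the laws $\mathcal L_x$ be IID with mean one, and let $A\in(0,\infty]$. Then $nP^\omega(S_n)\to1/A$, $\PP$-a.s.
\end{cor}

\subsection{Earlier work; heuristic interpretation}
Engl\"ander and Sieben \cite{ES} introduced the binary model. On the basis of simulations they conjectured that for $d=1$,
\[
\mathbf P(S_n)=\frac2{qn}+\frac{C+o(1)}{n^{3/2}}\quad\text{for some }C>0
\]
(Conjecture 6.1 there). The first line of \eqref{binary} proves this and identifies $C$.

Engl\"ander and Peres \cite{EP} proved that $P^\omega(S_n)\sim2/(qn)$ a.s.\ in the binary model. Under Assumption \ref{ass.s} they proved that $\log P^\omega(S_n)\sim-C_{d,q}\,n(\log n)^{-2/d}$ a.s. Recently Chen, Gu and Zhao \cite{CGZ} extended the critical result to environments built from two critical laws of finite variance, and proved the quenched Yaglom theorem.\footnote{In \cite{CGZ} particles branch before they move. By \eqref{psi} below, this changes the reciprocal of the quenched survival probability by a bounded amount.} These are first-order results, and \cite{CGZ} records the statement above as a conjecture.

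\medskip
\underline{(i) Critical case:}
In one time step, the reciprocal of the survival probability increases by about $a(x)$ and is then replaced by its \emph{harmonic} mean over the neighbors. With arithmetic means one would get $An+h_n$, and this is the source of the Gaussian fluctuations. The harmonic mean is smaller than the arithmetic one by roughly the local variance of $h_n$ divided by $An$. Summed over time, this deficit has order $\sqrt n$, $\log^2n$ and $\log n$ for $d=1$, $d=2$ and $d\ge3$.

Consider the non-spatial toy model of \cite{ES,EP}, in which a particle branches with probability $q$ at each step. It is the case of a constant environment, and its logarithmic coefficient is $q/2$. In the binary model with $d\ge3$ we have $\beta_d=q/2-p(G_d-1)$. So the advantage over the toy model is proportional to the expected number of returns of $X$ to its starting point.

For non-spatial processes, passing to reciprocals is classical; the function $\psi$ below is the shape function of \cite{K}. Expansions around an averaged equation, with a Gaussian corrector that is linear in the environment, are familiar from homogenization; see \cite{FOP}.

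\medskip
\underline{(ii) Subcritical case:}
A surviving particle ends up in a large region of obstacles and rarely touches its boundary. Offspring born early have died out by time $n$, and none are born late, so the survivor is alone. For a single walk with hard killing, detailed localization results are known; see \cite{DFSX} and its references. We do not use them. Our input is the logarithmic asymptotics of $\DV^\mu(n)$, together with the fact that its constant does not depend on $\mu$. Theorem \ref{thm.q}(ii) reduces the branching problem exactly to the one-particle problem; we do not refine the asymptotics of $\DV^\mu(n)$ itself.

\section{Some preliminary results}

Constants $c,C$ are deterministic and may change from line to line. Assumption \ref{ass.c} is in force in Sections 2--4, except in the proof of Corollary \ref{cor}.

\subsection{Random walk estimates}
Write $\sP f(x)=\mathcal E_xf(X_1)$, $\pk_j(x)=\mathcal Q_0(X_j=x)$ and $\Lambda_n=[-n,n]^d\cap\Z^d$. The $\ell^1$ and $\ell^2$ norms of arrays are denoted by $|\cdot|_1$ and $|\cdot|_2$. For unit vectors $\mathsf e,\mathsf e'\in\Z^d$ let $\nabla f(x)=f(x+\mathsf e)-f(x+\mathsf e')$. All bounds on $\nabla$ are meant for every such pair. The local variance is
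\[
\Gamma(f)=\sP f^2-(\sP f)^2=\frac1{8d^2}\sum_{\mathsf e,\mathsf e'}(\nabla f)^2.
\]
We use the following standard estimates \cite[Chapter 2]{LL}; note that $\nabla$ compares sites of the same parity:
\begin{equation}\label{lclt}
\begin{gathered}
\max\pk_j\le C(j+1)^{-d/2},\qquad|\pk_j|_2\le C(j+1)^{-d/4},\\
|\nabla\pk_j|_1\le C(j+1)^{-1/2},\qquad \pk_{2j}(0)=2\Big(\frac d{4\pi j}\Big)^{d/2}\big(1+\mathcal O(1/j)\big).
\end{gathered}
\end{equation}
Set
\[
\sG_n=\sum_{j=0}^n\pk_j,\qquad V_n=|\sG_n-\pk_0|_2^2,\qquad W_n=\sum_x\Gamma(\sG_n)(x).
\]

\begin{lem}[Variance and energy]\label{lem.VW}
For $d\le3$, $V_n\sim\kappa_d^2n^{2-d/2}$, and for $d=1$ the error is $\mathcal O(n)$. For $d=4$, $V_n\sim4\pi^{-2}\log n$. For $d\ge5$, $V_n$ is bounded. Furthermore,
\[
W_n=\begin{cases}
\frac{4(2-\sqrt2)}{\sqrt{2\pi}}\sqrt n+\mathcal O(1),&d=1,\\
\frac2\pi\log n+2G_2-1+\mathcal O(1/n),&d=2,\\
2G_d-1+\mathcal O(n^{-1/2}),&d\ge3.
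\end{cases}
\]
\end{lem}

\begin{proof}
We have $V_n=\sum_{i,j=1}^n\pk_{i+j}(0)$. The claims on $V_n$ follow from \eqref{lclt}, since
\[
\kappa_d^2=\Big(\frac d{2\pi}\Big)^{d/2}\int_0^1\!\!\int_0^1(t+t')^{-d/2}\,dt\,dt'.
\]
Next, $W_n=|\sG_n|_2^2-|\sP\sG_n|_2^2$, and
\[
(1-\sP^2)\Big(\sum_{j=0}^n\sP^j\Big)^2=(1+\sP)(1-\sP^{n+1})\sum_{j=0}^n\sP^j.
\]
Hence $W_n=\sum_{j=0}^nc_j-\sum_{j=n+1}^{2n+1}c_j$, where
\[
c_j=\pk_j(0)+\pk_{j+1}(0)=2\Big(\frac d{2\pi j}\Big)^{d/2}\big(1+\mathcal O(1/j)\big).
\]
This settles $d\ne2$. For $d=2$ we also use the asymptotics of the Landau constants \cite{Wa}:
\[
\sum_{j=0}^N\pk_{2j}(0)=\sum_{j=0}^N\binom{2j}j^216^{-j}=\frac{\log N+\gamma_E+4\log2}{\pi}+\mathcal O(1/N).\qedhere
\]
\end{proof}

\subsection{Moment bounds}
Write $\|\cdot\|_r$ for the norm of $L^r(\PP)$, and let $\xi=a-A$. For $r\ge2$, independent centered variables $Y_i$, and finite deterministic arrays $\mathsf c$ and $\mathsf B$, one has (see \cite{Wh})
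\begin{align}
\Big\|\sum_i\mathsf c_iY_i\Big\|_r&\le C_r|\mathsf c|_2\max_i\|Y_i\|_r,\label{lin}\\
\Big\|\sum_{y,y'}\mathsf B(y,y')\big(\xi(y)\xi(y')-\E[\xi(y)\xi(y')]\big)\Big\|_r&\le C_r|\mathsf B|_2.\label{quad}
\end{align}

We write $Y_n=\Os(c_n)$ if for \emph{every} $r<\infty$ one has $\|Y_n\|_r\le C_rc_n$ for all $n\ge2$. For a stationary random field, this refers to its value at any one site. By H\"older's inequality such bounds can be multiplied. By the Borel--Cantelli lemma, $Y_n=\Os(c_n)$ implies $Y_n=o(n^\epsilon c_n)$ a.s., for every $\epsilon>0$. For a stationary field $f$,
\begin{equation}\label{smooth}
\|\sP^jf\|_r\le\|f\|_r,\qquad\|\nabla\sP^jf\|_r\le C(j+1)^{-1/2}\|f\|_r.
\end{equation}
Let $g_n=\xi+h_n=\sum_{j=0}^n\sP^j\xi$, so that $h_{n+1}=\sP g_n$. Then
\begin{equation}\label{hg}
\begin{gathered}
\Var h_n=s^2V_n,\qquad h_n=\Os(\sqrt{V_n}),\\
\E\Gamma(g_n)=s^2W_n,\qquad\nabla g_n=\Os(\sqrt{W_n}).
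\end{gathered}
\end{equation}

\subsection{The recursion and a priori bounds}
Let $u_n(x)$ be the quenched probability of $S_n$ for an ancestor at $x$. Put $\phi_x(u)=1-\sum_k\mathcal L_x(k)(1-u)^k$. This function is increasing and concave on $[0,1]$, with $\phi_x(0)=0$. For a field $f$, we write $\phi(f)$ for the field $x\mapsto\phi_x(f(x))$. Conditioning on the first generation gives
\begin{equation}\label{rec}
u_0=1,\qquad u_{n+1}=\Phi u_n,\qquad\text{where }\Phi f=\sP\phi(f).
\end{equation}

If each offspring is kept with probability $u$, then the number kept has mean $u$ and second moment $u+2au^2$, and it is positive with probability $\phi_x(u)$. Hence $u/(1+2au)\le\phi_x(u)\le u$. Combining this with Taylor's formula, we get, uniformly in $x$ and $u\in(0,1]$,
\begin{equation}\label{psi}
\begin{gathered}
u-\phi_x(u)=a(x)u^2+\mathcal O(u^3),\\
0\le\psi_x(u):=\frac1{\phi_x(u)}-\frac1u\le2a(x),\\
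\psi_x(u)=a(x)+b(x)u+\mathcal O(u^2).
\end{gathered}
\end{equation}

Put $w_n=1/u_n$ and $z_n=w_n+\psi(u_n)$. Then \eqref{rec} reads
\[
w_{n+1}=\frac1{\sP(1/z_n)}=\sP z_n-D_n,\qquad D_n(x)=\min_{t\in\mathbb R}\sP\Big[\frac{(z_n-t)^2}{z_n}\Big](x),
\]
as one checks by minimizing the quadratic in $t$. Since $\Gamma(z_n)(x)=\min_t\sP[(z_n-t)^2](x)$, we have
\begin{equation}\label{D}
\Gamma(z_n)(x)\min_{\mathsf e}\frac1{z_n(x+\mathsf e)}\le D_n(x)\le\Gamma(z_n)(x)\max_{\mathsf e}\frac1{z_n(x+\mathsf e)}.
\end{equation}
In particular $D_n\ge0$, and so $1\le w_n\le z_n\le C(n+1)$. Iterating the recursion gives the exact decomposition
\begin{equation}\label{duh}
\begin{gathered}
w_n=An+h_n+\zeta_n,\qquad\zeta_n=1+\sum_{k=0}^{n-1}\sP^{n-1-k}F_k,\\
F_k=\sP\big(\psi(u_k)-a\big)-D_k.
\end{gathered}
\end{equation}
All these fields are stationary.

\begin{lem}[A priori bounds]\label{lem.apriori}
$u_n=\Os(1/n)$ and $w_n=An+\Os(n^{14/15})$.
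\end{lem}

\begin{proof}
Let $n$ be large and $\ell=\lfloor n^{1/3}\rfloor$. Since $V_\ell\le C\ell^{3/2}$, Hoeffding's inequality shows that the event
\[
\mathcal G=\{|h_\ell|\le\ell^{4/5}\text{ on }\Lambda_n\}
\]
fails with probability at most $Cn^d\exp(-c\ell^{1/10})$.

Apply $\Phi$ to a constant function $t\in(0,\ell^{-2}]$. By \eqref{psi} and induction, $0\le t-\Phi^jt\le Cjt^2$. Therefore
\[
\Phi^\ell t=t-\sum_{j=0}^{\ell-1}\sP^{\ell-j}\big[\Phi^jt-\phi(\Phi^jt)\big]=t-t^2(A\ell+h_\ell)+\mathcal O(\ell^2t^3).
\]
For $t\in(\ell^{-2},1]$, concavity and monotonicity give $\Phi^\ell t\le t\ell^2\,\Phi^\ell(\ell^{-2})$. So on $\mathcal G$, with $A'=A-C\ell^{-1/5}$,
\[
\Phi^\ell t\le t\big(1-A'\ell\min(t,\ell^{-2})\big)\quad\text{on }\Lambda_n,\text{ for all }t\in(0,1].
\]

For $i\le n/\ell$, let $t_i$ be the maximum of $u_{i\ell}$ on $\Lambda_{n-i\ell}$. The map $\Phi^\ell$ is monotone and has range $\ell$, so on $\mathcal G$,
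\[
t_{i+1}\le t_i\big(1-A'\ell\min(t_i,\ell^{-2})\big).
\]
Thus $t_i\le\ell^{-2}$ after $\mathcal O(\ell\log\ell)$ steps, and from then on $1/t_{i+1}\ge1/t_i+A'\ell$. As $w_n$ is nondecreasing in $n$, on $\mathcal G$ we obtain
\[
w_n(0)\ge A'(n-C\ell^2\log\ell)\ge An-Cn^{14/15}.
\]
Off $\mathcal G$ we use $w_n\ge1$. This proves $u_n=\Os(1/n)$ and the lower bound on $w_n$. For the upper bound, \eqref{duh} and $D_k\ge0$ give
\[
w_n-An\le h_n+1+C\sum_{k<n}\sP^{n-k}u_k=\Os(n^{3/4}).\qedhere
\]
\end{proof}

\section{Further preparation: Gradients and linearization in the critical case}

\subsection{Gradient bounds}
The deficit $D_n$ is quadratic in $\nabla z_n$. Consequently a weak bound on it can be improved by iteration.

\begin{lem}[Size of the remainder]\label{lem.grad}
If $d=1$, then $\zeta_n=\Os(\sqrt n)$ and $\nabla\zeta_n=\Os(1)$. If $d\ge2$, then $\zeta_n=\Os(\log^2n)$ and $\nabla\zeta_n=\Os(n^{-1/2}\log^2n)$.
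\end{lem}

\begin{proof}
By Lemma \ref{lem.apriori}, $u_n=1/(An)+\Os(n^{-16/15})$. Take $N=\lfloor n^{14/15}/2\rfloor$ in the identity
\[
u_n=\sP^Nu_{n-N}-\sum_{j=1}^N\sP^j\big[u_{n-j}-\phi(u_{n-j})\big].
\]
The brackets are $\Os(n^{-2})$, and $\nabla$ annihilates constants. So \eqref{smooth} yields
\[
\nabla u_n=\Os\big(N^{-1/2}n^{-16/15}+N^{1/2}n^{-2}\big)=\Os(n^{-23/15}).
\]
Since $w_n\le Cn$ and $\psi$ is bounded, $\nabla z_n=\Os(n^{7/15})$. By \eqref{D} and $1/z_n\le u_n$, we get $D_n=\Os(n^{-1/15})$.

Suppose now that $D_n=\Os(n^{-\alpha})$ for some $\alpha\in(0,1)$. Then $F_n=\Os(n^{-\alpha})$, and by \eqref{smooth} and \eqref{duh},
\[
\nabla\zeta_n=\Os\Big(\sum_{k<n}(n-k)^{-1/2}(k+1)^{-\alpha}\Big)=\Os(n^{1/2-\alpha}).
\]
Moreover,
\begin{equation}\label{z}
z_n=A(n+1)+g_n+\zeta_n+\Os(1/n).
\end{equation}
Hence \eqref{hg} and \eqref{D} give $D_n=\Os(W_n/n+n^{-2\alpha})$.

Starting from $\alpha=1/15$, we apply this three times if $d=1$, and four times if $d\ge2$. The result is $D_n=\Os(W_n/n)$. Thus $F_n=\Os(n^{-1/2})$ for $d=1$, and $F_n=\Os(n^{-1}\log n)$ for $d\ge2$. Inserting these bounds in \eqref{duh} and using \eqref{smooth} finishes the proof.
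\end{proof}

\subsection{Linearization}

\begin{lem}[The source term]\label{lem.F}
Set $\mathcal R_0=F_0$, and for $n\ge1$ define $\mathcal R_n$ by
\[
F_n=\frac{\sP b-\Gamma(g_n)}{An}+\mathcal R_n.
\]
Then $\mathcal R_n=\Os(n^{-3/4})$ if $d=1$, and $\mathcal R_n=\Os(n^{-5/4})$ if $d\ge2$.
\end{lem}

\begin{proof}
By \eqref{duh}, \eqref{hg} and Lemma \ref{lem.grad}, both $u_n$ and $1/z_n$ equal $1/(An)+\Os(n^{-5/4})$ for $d=1$, and $1/(An)+\Os(n^{-3/2})$ for $d\ge2$. In all dimensions, therefore,
\[
\psi(u_n)-a=\frac b{An}+\Os(n^{-5/4}).
\]
By \eqref{z} and Lemma \ref{lem.grad}, $\Gamma(z_n)-\Gamma(g_n)$ is $\Os(n^{1/4})$ for $d=1$, and $\Os(n^{-1/2}\log^3n)$ for $d\ge2$. Now \eqref{D} shows that $D_n-\Gamma(g_n)/(An)$ is
\[
\Os\big(n^{1/2}n^{-5/4}+n^{1/4}n^{-1}\big)\ \text{ for }d=1,\qquad\Os\big(n^{-3/2}\log^3n\big)\ \text{ for }d\ge2.\qedhere
\]
\end{proof}

\subsection{Concentration of the remainder}
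Let $\eta_n=n^{1/2}$ for $d=1$, $\eta_n=1$ for $d=2$, and $\eta_n=n^{-1/16}$ for $d\ge3$.

\begin{lem}[Concentration]\label{lem.conc}
$\zeta_n-\E\zeta_n=\Os(\eta_n)$.
\end{lem}

\begin{proof}
Insert Lemma \ref{lem.F} in \eqref{duh}. We bound the three resulting sums after centering. Put $d_*=\min(d,3)$.

Fix $\mathsf e,\mathsf e'$ and $k\ge1$, and let $\mathsf H=\nabla\sG_k$. Then $\sP^j[(\nabla g_k)^2](0)$ is a quadratic form in $\xi$ with matrix
\[
\mathsf B(y,y')=\sum_x\pk_j(x)\mathsf H(x-y)\mathsf H(x-y').
\]
With $\mathsf K(x)=\sum_y\mathsf H(x+y)\mathsf H(y)$, we have
\[
|\mathsf B|_2^2=\sum_{x,x'}\pk_j(x)\pk_j(x')\mathsf K(x-x')^2\le|\pk_j|_2^2\,|\mathsf K|_2^2.
\]
The characteristic function of $X_1-X_0$ satisfies $1-\widehat{\pk}_1(t)\ge c|t|^2$ on $[-\pi,\pi]^d$. Hence $|\widehat{\mathsf H}(t)|\le C|t|\min(k,|t|^{-2})$, and
\[
|\mathsf K|_2^2=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\widehat{\mathsf H}|^4\le Ck^{2-d_*/2}.
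\]
By \eqref{quad}, the centered contribution of the terms $\Gamma(g_k)$ is
\[
\Os\Big(\sum_{1\le k<n}k^{-1}(n-k)^{-d_*/4}k^{1-d_*/4}\Big)=\Os(n^{1-d_*/2})=\Os(\eta_n).
\]
By \eqref{lin}, the same bound holds for the terms $\sP b$.

The terms $\mathcal R_k$ contribute $\Os(n^{1/4})$ if $d=1$ and $\Os(1)$ if $d=2$, by the triangle inequality. Let $d\ge3$. The terms with $k>n^{1/4}$ contribute $\Os(n^{-1/16})$ in the same way. For smaller $k$, note that $\mathcal R_k(x)$ depends only on the laws in $x+\Lambda_{k+1}$. Split $\Z^d$ into its residue classes modulo $2k+3$, apply \eqref{lin} in each class, and sum over the classes by the Cauchy--Schwarz inequality. This gives
\[
\big\|\sP^{n-1-k}(\mathcal R_k-\E\mathcal R_k)\big\|_r\le C_r(2k+3)^{d/2}(n-k)^{-d/4}\|\mathcal R_k\|_r.
\]
The sum of these bounds over $k\le n^{1/4}$ is $\mathcal O(n^{-d/8})$.
\end{proof}

\section{Proof of Theorems \ref{thm.q} and \ref{thm.a} --- critical case}

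Fields written without an argument are now evaluated at the origin. By \eqref{duh}, \eqref{hg} and Lemma \ref{lem.F},
\[
\E\zeta_n=1+\sum_{k=1}^{n-1}\frac{B-s^2W_k}{Ak}+\sum_{k=0}^{n-1}\E\mathcal R_k.
\]
The last series converges for $d\ge2$. So Lemma \ref{lem.VW} gives, for some constant $\gamma'$,
\begin{equation}\label{mean}
\E\zeta_n=\begin{cases}
-\frac{8(2-\sqrt2)}{\sqrt{2\pi}}\frac{s^2}A\sqrt n+\mathcal O(n^{1/4}),&d=1,\\[1mm]
-\frac{s^2}{\pi A}\log^2n+\beta_2\log n+\gamma'+o(1),&d=2,\\[1mm]
\beta_d\log n+\gamma'+o(1),&d\ge3.
\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm.a}}
Let $\bar w=\E w_n=An+\E\zeta_n$ and $\Delta=w_n-\bar w$. By Lemma \ref{lem.conc}, $\Delta=h_n+\Os(\eta_n)=\Os(\sqrt{V_n})$. Take expectations in
\[
u_n=\frac1{\bar w}-\frac{\Delta}{\bar w^2}+\frac{\Delta^2}{\bar w^3}-\frac{\Delta^3u_n}{\bar w^3}.
\]
The last term is $\Os(V_n^{3/2}n^{-4})$. Inverting, we obtain
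\[
\frac1{\mathbf P(S_n)}=\bar w-\frac{\E\Delta^2}{\bar w}+\mathcal O(V_n^{3/2}n^{-2}),\qquad\E\Delta^2=s^2V_n+\mathcal O(\eta_n\sqrt{V_n}).
\]
Hence $\bar w-1/\mathbf P(S_n)$ equals $s^2\kappa_1^2\sqrt n/A+\mathcal O(n^{1/4})$ for $d=1$. It tends to $s^2\kappa_2^2/A$ for $d=2$, and to $0$ for $d\ge3$. The theorem now follows from \eqref{mean}, because
\[
8(2-\sqrt2)+\tfrac83(\sqrt2-1)=\tfrac83(5-2\sqrt2).
\]
For $d\ge3$ we have $\gamma=\gamma'$.\qed

\subsection{Proof of Theorem \ref{thm.q}(i)}
For $d\ge3$, Lemma \ref{lem.conc} gives $\zeta_n-\E\zeta_n\to0$ a.s. Together with \eqref{duh} and \eqref{mean}, this is the expansion in (c).

For $d\ge5$, we have $\sum_j\|\sP^j\xi\|_2<\infty$, so $h_n$ converges a.s. For $d=4$, the coefficients of $h_n$ as a linear form in $\xi$ are bounded while $V_n\to\infty$, so Lindeberg's theorem gives the central limit theorem. Also, for $d=4$,
\[
h_{2^i}=\Os(\sqrt i),\qquad\sum_{2^i<j\le2^{i+1}}|\sP^j\xi|=\Os(1).
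\]
Both quantities are $o(i)$ a.s., so $h_n=o(\log n)$ a.s. This completes (c), and (b) follows by inversion.

Now let $d\le3$. We have
\[
u_n-\frac1{An}=-\frac{h_n+\zeta_n}{An\,w_n}.
\]
By Lemmas \ref{lem.apriori} and \ref{lem.grad}, $w_n\sim An$ and $\zeta_n=o(n^{1-d/4})$ a.s. If $s=0$, then $h_n=0$ and we are done. Otherwise put $\sigma_n=s\sqrt{V_n}$ and $L_n=\sigma_n\sqrt{2\log\log n}$. It remains to show that $h_n/\sigma_n$ is asymptotically standard normal and that $\limsup\pm h_n/L_n=1$ a.s. We treat the plus sign; for the other, replace $\xi$ by $-\xi$.

By \eqref{lclt}, the coefficients of $h_n$ are at most $Cn^{-1/4}\sigma_n$. Let $Y$ be $h_n$, or any subsum of it with variance asymptotic to $\sigma_n^2$. By the Berry--Esseen theorem, the distribution function of $Y/\sqrt{\Var Y}$ is within $\mathcal O(n^{-1/4})$ of the standard normal one. This gives the central limit theorem and, for fixed $t>0$,
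\begin{equation}\label{BE}
\PP(Y>tL_n)=(\log n)^{-t^2+o(1)}.
\end{equation}
Put $n_i=\lceil\exp(i^\rho)\rceil$, where $\rho$ is chosen below.

\emph{Upper bound.} Given $t>1$, choose $\rho\in(t^{-2},1)$. By \eqref{BE} and the Borel--Cantelli lemma, a.s.\ $h_{n_i}\le tL_{n_i}$ for large $i$. In between these times,
\[
\sum_{n_i<j\le n_{i+1}}|\sP^j\xi|=\Os\big((n_{i+1}-n_i)n_i^{-d/4}\big)=\Os(i^{\rho-1}\sigma_{n_i}),
\]
which is $o(\sigma_{n_i})$ a.s. Hence $\limsup h_n/L_n\le t$.

\emph{Lower bound.} Given $t\in(0,1)$, choose $\rho\in(1,t^{-2})$. Let $Y_i$ be the part of $h_{n_i}$ coming from the sites of the annulus
\[
(i-1)\sqrt{n_{i-1}}<|y|\le i\sqrt{n_i}.
\]
The $Y_i$ are independent. We estimate the $\ell^2$ norm of the omitted coefficients. The kernels $\pk_j$ with $j\le n_i/i$ contribute at most $C(n_i/i)^{1-d/4}$ in total. For $n_i/i<j\le n_i$, by \eqref{lclt} and Chebyshev's inequality, the part of $\pk_j$ outside the annulus has norm at most
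\[
Cj^{-d/4}\Big(\frac1i+\Big(\frac{i^3n_{i-1}}{n_i}\Big)^{d/4}\Big)\le\frac{Cj^{-d/4}}i.
\]
Therefore $h_{n_i}-Y_i=\Os(i^{-1/4}\sigma_{n_i})$, which is $o(\sigma_{n_i})$ a.s. By \eqref{BE} and the second Borel--Cantelli lemma, $Y_i>tL_{n_i}$ infinitely often. Hence $\limsup h_n/L_n\ge t$.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $\mathcal L_x^N$ be the law on $\{0,\dots,N\}$ which has mean one and agrees with $\mathcal L_x$ on $\{2,\dots,N\}$. All terms in
\[
u-\phi_x(u)=\sum_{k\ge2}\mathcal L_x(k)\big[(1-u)^k-1+ku\big]
\]
are nonnegative, so truncation increases $\phi_x$, and hence $u_n$. Applying Lemma \ref{lem.apriori} to the truncated laws and letting $N\to\infty$, we get $\liminf w_n/n\ge A$ a.s.

Now let $A<\infty$. The bounds $0\le\psi\le2a$ and $D_n\ge0$ remain valid, and $\psi_x(u)\to a(x)$ as $u\to0$. Since $u_k\to0$ a.s., the fields $\Psi_N=\sup_{k\ge N}\psi(u_k)$ decrease to $a$, and $\E\Psi_N\to A$. Moreover,
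\[
w_n\le1+\sum_{j=1}^n\sP^j\Psi_N+2\sum_{j=n-N+1}^n\sP^ja.
\]
By Hopf's ergodic theorem for Markov operators \cite{Kr} and the ergodicity of the environment, $n^{-1}\sum_{j\le n}\sP^jf\to\E f$ a.s.\ for each integrable stationary field $f$. In particular the last sum above is $o(n)$, and $\limsup w_n/n\le\E\Psi_N$. Let $N\to\infty$.\qed

\section{Proof of Theorem \ref{thm.q} --- subcritical case}

Let Assumption \ref{ass.s} hold. We use the following known result; see \cite[Section 5]{EP}, which builds on \cite{A}. There is a constant $C_{d,q}>0$ such that for \emph{every} $\mu\in(0,1)$, $\PP$-a.s.,
\begin{equation}\label{antal}
\DV^\mu(n)=e^{-(1+o(1))\lambda n},\qquad\text{where }\lambda=\lambda_n=C_{d,q}(\log n)^{-2/d}.
\end{equation}

Let $m=\mu$ on $K^c$ and $m=1$ on $K$. Put $\sM f=\sP(mf)$ and $v_t=\sM^t1$, so that $v_t(x)=\mathcal E_x\mu^{T_t}$ and $v_n(0)=\DV^\mu(n)$. The operator $\sM$ is a self-adjoint contraction for the inner product $\langle f,g\rangle=\sum_ym(y)f(y)g(y)$. In this section $\|\cdot\|$ is the corresponding norm.

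For a starting point $x$, let $f_t=\sM^t(\I_{\{x\}}/m(x))$. Then
\[
\langle f_t,g\rangle=\mathcal E_x[\mu^{T_t}g(X_t)].
\]
Since $\|f_t\|^2=\langle f_{t-1},f_{t+1}\rangle$, the nonincreasing sequence $\|f_t\|$ is log-convex. The kernel of $\sM$ is dominated by that of $\sP$, and $f_t$ is supported in $x+\Lambda_t$. So for $t\ge1$,
\begin{equation}\label{basic}
\begin{gathered}
\|f_t\|\le Ct^{-d/4},\qquad\max|\sM^tg|\le Ct^{-d/4}\|g\|,\\
c\|f_t\|\le v_t(x)\le Ct^{d/2}\|f_t\|.
\end{gathered}
\end{equation}

Fix $H\ge1$. We use three time scales,
\[
k_0=2\lceil\lambda^{-1/2}\rceil,\qquad k=2\lceil H/\lambda\rceil,\qquad J=\lceil\log n\rceil^4.
\]
They satisfy $k_0=o(k)$, $k=o(J)$ and $\log n=o(\lambda J)$.

\begin{lem}[Energy inequality]\label{lem.en}
Almost surely, there are numbers $\theta_n\le1$ with $\theta_n\le e^{-(1+o(1))\lambda}$ such that, for all $f$ supported in $\Lambda_{2n}$,
\[
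\|\sM f\|^2\le\theta_n^2\Big(\|f\|^2-(1-\sqrt\mu)\|\I_{K^c}f\|^2\Big).
\]
\end{lem}

\begin{proof}
Let $\widetilde m=\sqrt m$ and $\widetilde\sM f=\sP(\widetilde mf)$. Let $\theta_n$ be the Perron--Frobenius eigenvalue of $\widetilde\sM$ restricted to $\Lambda_{2n+1}$. It is also the norm of this restriction in $\ell^2(\widetilde m)$. Since $\sM f=\widetilde\sM(\widetilde mf)$ and $m\le\widetilde m$,
\[
\|\sM f\|^2\le\theta_n^2\sum_y\widetilde m(y)^3f(y)^2,
\]
which is the asserted inequality.

If $y$ maximizes the positive eigenfunction, then $\widetilde\sM^N1(y)\ge\theta_n^N$ for all $N$. Forcing the walk to go straight to $y$, we get $\DV^{\sqrt\mu}(N)\ge e^{-Cn}\theta_n^N$. Take $N=n\lceil\log n\rceil^3$, and apply \eqref{antal} with $\sqrt\mu$ in place of $\mu$. Since $n/N=o(\lambda_n)$ and $\lambda_N\sim\lambda_n$, the bound on $\theta_n$ follows.
\end{proof}

\begin{lem}[Volume of safe starting points]\label{lem.vol}
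Almost surely, for all large $n$ and all $x\in\Lambda_n$, the function $\widetilde v=v_{k_0}\I_{x+\Lambda_J}$ satisfies $\|\widetilde v\|^2\le C\log n$.
\end{lem}

\begin{proof}
Tile $\Z^d$ with cubes of side $\ell=\lceil\log\log n\rceil^2$, and call a cube \emph{full} if it is contained in $K$. Let $U$ be the union of the full cubes that meet $x+\Lambda_{2J}$. For large $n$, the probability that there are at least $N$ such cubes is at most
\[
\big((4J+1)^dp^{\ell^d}\big)^N\le p^{N\ell^d/2}.
\]
For $N=\lceil C\ell^{-d}\log n\rceil$ with $C$ large, this is at most $n^{-d-2}$. So a.s., for large $n$, we have $|U|\le C\log n$ for all $x\in\Lambda_n$.

Suppose that the walk starts in a cube that is not full. By the local limit theorem, it visits a vacant site during its next $\ell^2$ steps with probability at least $c\ell^{-d}$. Let $I=\lfloor k_0/\ell^2\rfloor$, and let $N'$ count the indices $0\le i<I$ for which $X_{i\ell^2}$ lies in a cube that is not full. By the Markov property,
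\[
\mathcal E_y\big[\mu^{T_{k_0}}(1-c\ell^{-d})^{-N'}\big]\le1.
\]
Distinguishing whether or not $N'\ge I/2$, we get, for $y\in x+\Lambda_J$,
\[
v_{k_0}(y)\le(1-c\ell^{-d})^{I/2}+\frac2I\sum_{i<I}\sP^{i\ell^2}\I_U(y).
\]
The first term is $o(J^{-d})$. The second sums over $y$ to at most $2|U|$. Since $v_{k_0}\le1$, the lemma follows.
\end{proof}

\begin{lem}[No late visits to vacant sites]\label{lem.late}
Almost surely, for every fixed $H\ge1$,
\[
\mathcal E_0\big[\mu^{T_n};\,T_n>T_{n-k}\big]=o\big(v_n(0)\big).
\]
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,1)$, and call $x\in\Lambda_n$ \emph{good} if $v_J(x)\ge e^{-(1+\epsilon)\lambda J}$. For the starting point $0$, log-convexity gives
\[
\|f_{n-J}\|\le\|f_n\|\big(\|f_0\|/\|f_n\|\big)^{J/n}.
\]
By \eqref{antal}, \eqref{basic} and $\log n=o(\lambda J)$, it follows that $v_{n-J}(0)\le e^{(1+o(1))\lambda J}v_n(0)$. Consequently,
\[
\mathcal E_0\big[\mu^{T_n};\,X_{n-J}\text{ is not good}\big]\le v_{n-J}(0)e^{-(1+\epsilon)\lambda J}=o\big(v_n(0)\big).
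\]
By the Markov property at time $n-J$, it suffices to show that, uniformly in good $x$,
\begin{equation}\label{goal}
\mathcal E_x\big[\mu^{T_J};\,T_J>T_{J-k}\big]\le C_H\big(\sqrt\epsilon+o(1)\big)v_J(x),
\end{equation}
where $C_H$ does not depend on $\epsilon$.

Let $f_t$ now refer to a good starting point $x$, and let $n$ be large. For $J-k\le t\le J$, log-convexity and \eqref{basic} yield
\begin{equation}\label{ratio}
\frac{\|f_{t+1}\|}{\|f_t\|}\ge\Big(\frac{\|f_t\|}{\|f_0\|}\Big)^{1/t}\ge\Big(\frac{\|f_J\|}{\|f_0\|}\Big)^{1/t}\ge e^{-(1+2\epsilon)\lambda}.
\end{equation}
In particular $\|f_t\|\le C_H\|f_J\|$. Comparing \eqref{ratio} with Lemma \ref{lem.en}, we obtain
\begin{equation}\label{vac}
\|\I_{K^c}f_t\|^2\le C_H\,\epsilon\lambda\,\|f_J\|^2,\qquad J-k\le t\le J.
\end{equation}
Also $\max f_J\le Ck^{-d/4}\|f_{J-k}\|$ by \eqref{basic}, and so
\begin{equation}\label{mass}
v_J(x)=\langle f_J,1\rangle\ge\frac{\|f_J\|^2}{\max f_J}\ge C_H^{-1}\sqrt{\log n}\,\|f_J\|.
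\end{equation}
We now bound the visits to $K^c$ in two time windows. Let $\widetilde v$ be as in Lemma \ref{lem.vol}.

\emph{Visits at times $J-k<t\le J-k_0$.} We have
\[
\mathcal E_x\big[\mu^{T_J};X_t\in K^c\big]=\big\langle\I_{K^c}f_t,\ \I_{K^c}\sM^{J-k_0-t}\widetilde v\big\rangle.
\]
Telescoping the inequality of Lemma \ref{lem.en} gives
\[
\sum_{0\le j<k}\|\I_{K^c}\sM^j\widetilde v\|^2\le C\|\widetilde v\|^2\le C\log n.
\]
By the Cauchy--Schwarz inequality and \eqref{vac}, the sum over this window is at most $C_H\sqrt{\epsilon\log n}\,\|f_J\|$.

\emph{Visits at times $J-k_0<t\le J$.} If there is such a visit, then $\mu^{T_J}\le\frac\mu{1-\mu}(\mu^{T_{J-k_0}}-\mu^{T_J})$. So, with $f=f_{J-2k_0}$,
\[
\mathcal E_x\big[\mu^{T_J};T_J>T_{J-k_0}\big]\le C\big(v_{J-k_0}(x)-v_J(x)\big)=C\big\langle f-\sM^{k_0}f,\widetilde v\big\rangle.
\]
Since $k_0$ is even, the spectrum of $\sM^{k_0}$ lies in $[0,1]$. Together with \eqref{ratio}, this gives
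\[
\|f-\sM^{k_0}f\|^2\le\|f\|^2-\|\sM^{k_0}f\|^2\le6\lambda k_0\|f\|^2.
\]
Hence this window contributes at most $C_H\sqrt{\lambda k_0\log n}\,\|f_J\|$.

Since $\lambda k_0\to0$, these two bounds and \eqref{mass} prove \eqref{goal}.
\end{proof}

We return to the branching process. Let $\phi(u)=1-\sum_i\mathcal L(i)(1-u)^i$, and let $\phi^{\circ t}$ be its $t$-th iterate. The recursion \eqref{rec} holds with $\phi_x=\phi$ on $K^c$ and $\phi_x(u)=u$ on $K$. All iterates of $\phi$ are concave. Applying Jensen's inequality once at each of the first $n-k$ steps, we therefore get
\begin{equation}\label{jensen}
u_n(0)\ge\mathcal E_0\Big[\phi^{\circ T_{n-k}}\big(u_k(X_{n-k})\big)\Big].
\end{equation}
For $x\in\Lambda_n$ and large $n$, Lemma \ref{lem.vol} and \eqref{basic} give
\[
\mathcal Q_x(T_k=0)\le u_k(x)\le v_k(x)=\langle f_{k-k_0},\widetilde v\rangle\le Ck^{-d/4}\sqrt{\log n}\le\delta,
\]
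where $\delta=CH^{-d/4}$ and $C$ does not depend on $H$. We take $H$ so large that $\delta<1$.

The moment condition enters through the classical estimate of \cite{HSV}, which we recall. Write $\phi(u)=\mu u(1-\vartheta(u))$. The function $\vartheta$ is nondecreasing, and
\[
0\le\mu\vartheta(u)\le\sum_i\mathcal L(i)\,i\min(1,iu).
\]
Since $\sum_{j\ge0}\min(1,i\mu^j)\le C(1+\log i)$, Assumption \ref{ass.s} and dominated convergence show that
\[
\chi(\delta):=\prod_{j\ge0}\big(1-\vartheta(\mu^j\delta)\big)\to1\quad\text{as }\delta\to0.
\]
As $\phi^{\circ j}(u)\le\mu^ju$, we have $\phi^{\circ t}(u)\ge\chi(\delta)\mu^tu$ for all $t\ge0$ and $u\le\delta$. Thus \eqref{jensen} and Lemma \ref{lem.late} yield
\[
u_n(0)\ge\chi(\delta)\,\mathcal E_0\big[\mu^{T_n};\,T_n=T_{n-k}\big]=\big(\chi(\delta)-o(1)\big)v_n(0).
\]
Letting $H\to\infty$ and using $u_n\le v_n$, we conclude that $P^\omega(S_n)\sim\DV^\mu(n)$ a.s. Finally,
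\[
P^\omega(|Z_n|\ge2)\le E^\omega|Z_n|-P^\omega(S_n)=o\big(P^\omega(S_n)\big),
\]
which is the second assertion of Theorem \ref{thm.q}(ii).\qed

\end{document}
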